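# A counting proof of the Fernández-Bretón–Lee theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Bretón and Lee proved that if an abelian group of size $(2^\kappa)^+$ is coloured with $\kappa$ colours, then there are disjoint sets $X,Y$ of size $\kappa$ such that $X\cup Y\cup(X+Y)$ is monochromatic. Their proof rests on the Erdős–Rado theorem. We give a short direct proof that uses only a well-ordering, the pigeonhole principle and the identity $(2^\kappa)^\kappa=2^\kappa$. It works in every group and gives $|X|>2^\kappa$. We also give short proofs that the theorem is sharp.

## 1. Introduction

We work in ZFC, and $\kappa$ is an infinite cardinal. For an abelian group $G$, write $G\to(n)^{\mathrm{FS}}_\kappa$ if every colouring $c:G\to\kappa$ admits $n$ distinct elements all of whose nonempty subsums have the same colour. Write $G\to(\kappa\times2)^{\mathrm{FS_{matrix}}}_\kappa$ if every such colouring admits disjoint sets $X,Y$ of size $\kappa$ (the two columns of the matrix) with $X\cup Y\cup(X+Y)$ monochromatic.

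### Known results

Komjáth [7] proved these relations, and their analogues with any finite number of columns, for sufficiently large Boolean groups. The main theorem of Fernández-Bretón and Lee [3, Theorem 3] is the following.

> Every abelian group $G$ of cardinality $(2^\kappa)^+$ satisfies $G\to(\kappa\times2)^{\mathrm{FS_{matrix}}}_\kappa$.

They showed that this is sharp in two ways. The Boolean group of size $2^\kappa$ fails $G\to(2)^{\mathrm{FS}}_\kappa$ [3, Theorem 10], and there are arbitrarily large abelian groups that fail $G\to(3)^{\mathrm{FS}}_\omega$ [3, Theorem 5].

Their proof of the main theorem is the only one I know of. It constructs an independent sequence $(g_\alpha)$ of length $(2^\kappa)^+$ and colours each pair $\alpha<\beta$ by $c(g_\beta-g_\alpha)$. It then applies the Erdős–Rado theorem [2]: every $\kappa$-colouring of the pairs from $(2^\kappa)^+$ has a homogeneous set of size $\kappa^+$. The recent paper [5] uses the same reduction to colourings of pairs.

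The reduction is short because the work is done by the Erdős–Rado theorem. The standard proofs of that theorem use a ramification tree, or an elementary submodel closed under $\kappa$-sequences, or the pressing-down lemma (see [1, 6] for accounts).

### What is new

We prove the following from scratch. The group is written additively but need not be commutative.

**Theorem 1.** *Let $G$ be a group with $|G|>2^\kappa$, and let $c:G\to\kappa$. There are disjoint sets $X,Y\subseteq G$ with $|X|>2^\kappa$ and $|Y|=\kappa$ such that $c$ is constant on $X\cup Y\cup(X+Y)$.*

Shrinking $X$ to size $\kappa$ gives the theorem of [3].

The main contribution is the proof. It needs no independent sequence, no partition theorem and no infinite homogeneous set. It also avoids the machinery used to prove the Erdős–Rado theorem: there are no submodels or stationary sets, and once $G$ is well-ordered, nothing is constructed by transfinite recursion. We attach one explicit invariant to each element and count its possible values.

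In Section 3 we replace the minimal-counterexample proof of [3, Theorem 10] by a three-line argument. It also yields the extension to all abelian groups of size at most $2^\kappa$, which [3] reports as an unpublished result of Komjáth.

### Sources of the ideas

The identity $(g-b)+(b-a)=g-a$ is the classical device behind Schur's theorem, and is also used in [3]. Comparing points that have the same witnesses below them is familiar from pressing-down proofs of partition relations. The coding by finite words in Step 1 is adapted from the folklore count of the sets of hereditary cardinality at most $\kappa$.

## 2. Proof of Theorem 1

Call a set *large* if it has more than $2^\kappa$ elements. Fix a well-ordering $<$ of $G$. For $g\in G$ and a colour $i$, put
$$L_i(g)=\{a<g : c(g-a)=i\}.$$
For $j=(i,\xi)\in\kappa\times\kappa$, let $p_j(g)$ be the $\xi$-th element of $L_i(g)$ in increasing order, if there is one. Call the elements $p_j(g)$ the *parents* of $g$. They all precede $g$. Call $g$ and $h$ *siblings* if, for every $j$, the values $p_j(g)$ and $p_j(h)$ are equal or both undefined. This is an equivalence relation.

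**Step 1. Some class of siblings is large.**

Suppose not. Then we can choose labels $\ell:G\to2^\kappa$ so that distinct siblings have distinct labels. The *pedigree* of $g$ records the labels of $g$ and of all its ancestors. It is the partial function
$$(j_1,\dots,j_n)\longmapsto \ell\bigl(p_{j_n}\cdots p_{j_1}(g)\bigr)\qquad(n\ge0)$$
on finite words over $\kappa\times\kappa$. There are $\kappa$ words, so there are at most $(2^\kappa)^\kappa=2^\kappa$ pedigrees.

Since $G$ is large, there is a least $g$ that has the same pedigree as some $h\ne g$. The empty word shows that $\ell(g)=\ell(h)$. The words beginning with $j$ show that $p_j(g)$ and $p_j(h)$ are both undefined or have the same pedigree. In the latter case they are equal, because $p_j(g)<g$ and $g$ is least. So $g$ and $h$ are distinct siblings with the same label, a contradiction.

**Step 2. A large class of siblings gives $X$ and $Y$.**

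Let $S$ be a large class of siblings, and let $b=\min S$. By the pigeonhole principle there is a colour $i$ such that
$$T=\{g\in S : g>b,\ c(g-b)=i\}$$
is large.

Let $g\in T$, so that $b\in L_i(g)$. The parents of $g$ are those of $b$, so $b$ is not one of them. Hence $b$ is preceded by at least $\kappa$ elements of $L_i(g)$. The first $\kappa$ of these are parents of $g$, so they form the set
$$A=\{p_{(i,\xi)}(b):\xi<\kappa\}\subseteq L_i(b),$$
which does not depend on $g$. Thus $|A|=\kappa$ and
$$c(g-b)=c(b-a)=c(g-a)=i\qquad\text{for all }g\in T,\ a\in A.$$

Put $Y=b-A$ and $X=(T-b)\setminus Y$. These sets are disjoint, $|Y|=\kappa$, and $X$ is large. Since $(g-b)+(b-a)=g-a$, every element of $X\cup Y\cup(X+Y)$ has colour $i$. ∎

**Remark.** One can also make all the elements $x$, $y$ and $x+y$ (for $x\in X$, $y\in Y$) pairwise distinct. The subgroup $H$ generated by $Y$ has size $\kappa$, so $X$ meets more than $2^\kappa$ cosets $x+H$. Discard $X\cap H$ and keep one element of $X$ in each remaining coset that $X$ meets. This suffices, since $0\notin Y$.

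## 3. Sharpness

This section is independent of Section 2.

### The cardinal bound

The following colouring is the additive form of the classical colouring of pairs of sequences by their first difference.

**Proposition 2.** *If $D$ is a countable abelian group, then the product $D^\kappa$ satisfies $D^\kappa\not\to(2)^{\mathrm{FS}}_\kappa$.*

*Proof.* Give $0$ its own colour. Colour $x\ne0$ by $(\alpha,x(\alpha))$, where $\alpha$ is least with $x(\alpha)\neq0$. This uses at most $\kappa$ colours. If $x$ and $y$ both have colour $(\alpha,d)$, then $(x+y)(\alpha)=2d\ne d$, so $x+y$ has a different colour. ∎

For $D=\mathbb Z/2\mathbb Z$, the group $D^\kappa$ is the Boolean group of size $2^\kappa$. So Proposition 2 contains [3, Theorem 10]. It also gives Komjáth's extension, which is the implication (c)⇒(a) below.

**Corollary 3.** *For an abelian group $G$, the following are equivalent:*

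- (a) $|G|>2^\kappa$;
- (b) $G\to(\kappa\times2)^{\mathrm{FS_{matrix}}}_\kappa$;
- (c) $G\to(2)^{\mathrm{FS}}_\kappa$.

*Proof.* Theorem 1 gives (a)⇒(b), and (b)⇒(c) is immediate. For (c)⇒(a), suppose that $|G|\le2^\kappa$. By Proposition 2 it suffices to embed $G$ in $D^\kappa$, where $D=\mathbb Q\oplus\mathbb Q/\mathbb Z$.

Every abelian group embeds in a divisible group, and every divisible group is a direct sum of copies of $\mathbb Q$ and of Prüfer groups [4]. Hence $G$ embeds in a direct sum of copies of $D$. Its elements use at most $2^\kappa$ coordinates in total, so we may index the coordinates by functions $t:\kappa\to\{0,1\}$.

For each of the $\kappa$ finite partial functions $s$ from $\kappa$ to $\{0,1\}$, define a homomorphism
$$\varphi_s:G\to D,\qquad \varphi_s(x)=\sum_{t\supseteq s}x(t).$$
If $x\neq0$, its support is finite and nonempty, so some $s$ is extended by exactly one $t$ in that support. For this $s$ we have $\varphi_s(x)\ne0$. Thus $x\mapsto(\varphi_s(x))_s$ is the required embedding. ∎

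### Two summands cannot be replaced by three

For completeness we include [3, Theorem 5]. The colouring is the one used there. The computation, credited there to Leader and to Sahasrabudhe, can be written as a single identity.

**Proposition 4.** *For every infinite cardinal $\lambda$, the group $G=\bigoplus_{\alpha<\lambda}\mathbb Z$, of size $\lambda$, satisfies $G\not\to(3)^{\mathrm{FS}}_\omega$.*

*Proof.* Colour $x$ by $q(x)=\sum_\alpha x(\alpha)^2$. Expanding the squares gives
$$q(x)+q(y)+q(z)+q(x+y+z)=q(x+y)+q(x+z)+q(y+z).$$
If all seven terms equal $r$, then $4r=3r$. Hence $r=0$ and $x=y=z=0$. ∎
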